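\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\def\RT{\mathcal{RT}}
\def\T{\mathcal T}
\def\E{\mathcal E}
\def\bd{\bar\partial}
\newcommand{\pf}{\medskip\noindent{\sl Proof--} }
\newcommand{\fin}{\hfill$\Box$}

\begin{document}

\title{Rigidity of pre-Lie algebras over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livernet proved that, in characteristic zero, a pre-Lie algebra with a compatible
connected permutative coproduct is free. We remove both the permutative identity
and the assumption on the characteristic. Over any field, a pre-Lie algebra with a
compatible connected coproduct has a basis of rooted trees in which no vertex
carries $p$ equal branches, $p$ being the characteristic if it is positive and
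$\infty$ otherwise. The algebra is free in characteristic zero, and it is free
restricted whenever it is restricted. In characteristic $p$ we also construct all
the examples with a permutative coproduct, and we characterize the graded pre-Lie
algebras that are free.
\end{abstract}

\maketitle

\section*{Introduction}

By Leray's theorem, a connected graded commutative Hopf algebra of characteristic
zero is a free commutative algebra. The theorem needs no identity on the coproduct,
and it has a counterpart in characteristic $p$, due to Borel, in which truncated
polynomial algebras appear (see \cite{MM}). Livernet \cite{Li} found an analogue for
pre-Lie algebras. She considers a connected coproduct which satisfies the
distributive law
$$\Delta(a\circ x)=a\otimes x+\Delta(a)\circ x$$
and is nonassociative permutative. In characteristic zero, she shows that the
algebra is then free and cofree on its primitive elements. This theorem has since
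been placed in general frameworks by Loday \cite{Lo1}, by Livernet, Mesablishvili
and Wisbauer \cite{LMW}, and by Burgunder and Delcroix-Oger \cite{BD}; in each of
them the coproduct obeys the identities of a prescribed type of coalgebra. Oudom
\cite{Ou}, extending Fresse \cite{Fr}, needs no identity, but starts from a richer
structure, a morphism $L\to L\vee L$.

\medskip

In characteristic $p$ the conclusion of Livernet's theorem fails for every nonzero
algebra (see \ref{fail}). Loday \cite{Lo2} proposed to recover results of this kind
by adding divided powers to the structure. We add nothing, and determine what the
distributive law implies by itself. Call a coproduct {\sl compatible} if it satisfies
that law, and call a decorated rooted tree {\sl reduced} if none of its vertices
carries $p$ equal branches. In characteristic zero every tree is reduced.

\medskip

\noindent{\bf Theorem A--} {\it Let $(L,\mu)$ be a pre-Lie algebra over any field,
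with a compatible connected coproduct $\Delta$, subject to no other identity. There
is a subset $B$ of $L$ such that the reduced trees decorated by $B$ form a basis of
$L$. In characteristic zero, $L$ is the free pre-Lie algebra on $\Ker(\mu\Delta)$.
In characteristic $p$, if $L$ is restricted, it is a free restricted pre-Lie
algebra.}

\medskip

Restricted pre-Lie algebras are taken in the sense of Dzhumadil'daev \cite{Dz}; they
were studied further by Dokas \cite{Do} and Cesaro \cite{Ce}. Connectedness cannot be
dropped (see \ref{unit}). As an application, Foissy's theorem \cite{Fo} on free brace
algebras gets a short proof, explicit generators, and a version in characteristic
$p$. The next result describes the objects of \cite{Li} in characteristic $p$,
restricted or not.

\medskip

\noindent{\bf Theorem B--} {\it In characteristic $p$, the pre-Lie algebras with a
compatible connected permutative coproduct are, up to isomorphism, exactly the
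algebras $L(W,X,Y)$ of \ref{datum}. These are built from a filtered vector space $W$
and commuting operators $X_t,Y_t$ on $W$, indexed by reduced trees.}

\medskip

In characteristic $p$, a pre-Lie algebra $L$ is naturally a module over the algebra
$Z(L)$ generated by the $p$-th powers in its symmetric algebra. We put $Z(L)=K$ in
characteristic zero.

\medskip

\noindent{\bf Theorem C--} {\it A graded pre-Lie algebra $L$ over any field is free
if and only if it admits a compatible coproduct and is flat over $Z(L)$.}

\medskip

We do not solve the isomorphism problem for the algebras $L(W,X,Y)$. When the algebra
is not restricted and the coproduct is not permutative, we obtain a basis, a
presentation and Theorem C, but no list of examples comparable to Theorem B.

\medskip

Theorem A is proved by passing twice to an associated graded algebra. The first
passage makes the algebra restricted; the second makes its generators primitive (see
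the fundamental lemma \ref{fund}). Theorem B comes from viewing $L$ as a module over
a Weyl algebra.

\medskip

Sections 1 and 2 collect what we need on trees and on coproducts. Section 3 deduces
Theorem A from the fundamental lemma, whose proof occupies section 4. Theorems B
and C are proved in sections 5 and 6.

\medskip

\noindent{\bf Notation.} The ground field $K$ is arbitrary. We write $p$ for its
characteristic if that is positive, and set $p=\infty$ otherwise. Gradings are by
positive integers. Omitting summation signs, we write $\Delta a=a'\otimes a''$ and
$(\Delta\otimes Id)\Delta a=a_0\otimes a_1\otimes a_2$. We use the following case of
Jacobson's formula \cite[V.7]{Ja}: if $d,f$ lie in an associative algebra of
characteristic $p$ and the elements $\ad(d)^kf$, $k\geq0$, commute with each other,
then
\begin{equation}\label{jac}
(d+f)^p=d^p+f^p+\ad(d)^{p-1}f.
\end{equation}

\section{Pre-Lie algebras and reduced trees}

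\subsection{Pre-Lie algebras} A product $\mu(a\otimes x)=a\circ x=R_x(a)$ on a vector
space $L$ is {\sl pre-Lie} if $(a\circ x)\circ y-a\circ(x\circ y)$ is symmetric in
$x$ and $y$. We extend $R_x$ as a derivation to $L\otimes L$ and to the symmetric
algebra $S(L)$, and write the extension $u\mapsto u\circ x$. The same symmetry holds
with $u$ in place of $a$. The spaces $L^1=L$ and $L^n=\sum_{i+j=n}L^i\circ L^j$ form
a decreasing filtration.

\subsection{Rooted trees and braces} For a set $B$, let $\RT(B)$ be the vector space
spanned by the rooted trees with vertices decorated by $B$, where $s\circ t$ is the
sum of the graftings of $t$ on the vertices of $s$. This is the free pre-Lie algebra
on $B$, by Chapoton and Livernet \cite{CL}; the result holds over any field (see also
\cite{DL,Ce}). If each $b\in B$ has a {\sl weight} $|b|\geq 1$, the weight $|t|$ of a
tree is the sum of the weights of its vertices.

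Following Oudom and Guin \cite{OG}, define {\sl braces} in any pre-Lie algebra by
\begin{equation}\label{brace}
a\{1\}=a,\qquad a\{Ax\}=a\{A\}\circ x-a\{A\circ x\},
\end{equation}
where $A$ is a word in elements of $L$. In $\RT(B)$, the element
$b\{t_1\cdots t_k\}$ is the tree with root $b$ and branches $t_1,\ldots,t_k$. By
freeness, braces are therefore always symmetric, and define a map
$L\otimes S(L)\to L$. When $B\subset L$, the trees are regarded as elements of $L$
through the morphism $\RT(B)\to L$. A tree is {\sl reduced} if no vertex carries $p$
or more equal branches.

\subsection{Lemma}\label{D} {\it Assume $p<\infty$. Put $D_x(a)=a\{x^p\}$ and
$x^{[p]}=R_x^{p-1}(x)$. Then $D_x=R_x^p-R_{x^{[p]}}$, and for $A\in S(L)$,
\begin{equation}\label{Dform}
a\{x^pA\}=(D_xa)\{A\},\qquad D_x(a\{A\})=a\{x^pA\}+a\{D_xA\},
\end{equation}
where $D_x$ is extended to $S(L)$ as a derivation.}

\pf Let $d_x(A)=A\circ x$. By (\ref{brace}), $R_x(a\{A\})=a\{(d_x+x)A\}$, and by
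(\ref{jac}), $(d_x+x)^p=d_x^p+x^p+x^{[p]}$. Hence
$$(R_x^p-R_{x^{[p]}})(a\{A\})=a\{x^pA\}+a\{(d_x^p-d_{x^{[p]}})A\}.$$
Taking $A=1$ gives the formula for $D_x$. The derivation $d_x^p-d_{x^{[p]}}$ thus
extends $D_x$, which gives the second identity in (\ref{Dform}). The first follows
from (\ref{brace}) by induction on the length of $A$, because $x^p\circ y=0$ in
$S(L)$.\fin

\subsection{Definition}\label{restricted} The operator $D_x$ is additive in $x$, and
$D_xD_ya=a\{x^py^p\}$ by (\ref{Dform}). So $L$ is a module over the subalgebra $Z(L)$
of $S(L)$ generated by the $p$-th powers, with $x^p$ acting by $D_x$. The algebra $L$
is {\sl restricted} if all the $D_x$ vanish; by lemma \ref{D} this is the definition
of \cite{Dz}. In characteristic zero we set $D_x=0$ and $Z(L)=K$, so that every
pre-Lie algebra is restricted.

By (\ref{Dform}), nonreduced trees vanish in a restricted algebra. The free
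restricted algebra on $B$ is thus spanned by reduced trees. Consequently, {\it if $L$
is restricted and the reduced trees on $B\subset L$ form a basis of $L$, then $L$ is
free restricted on $B$.}

\section{Compatible coproducts}

\subsection{Definitions} A {\sl bialgebra} is a pre-Lie algebra $L$ with a linear map
$\Delta:L\to L\otimes L$ which is {\sl compatible}, that is,
\begin{equation}\label{law}
\Delta(a\circ x)=a\otimes x+\Delta(a)\circ x.
\end{equation}
For any coproduct, put $F_n=0$ for $n\leq0$ and
$$F_n=\Big\{a\ \Big|\ \Delta a\in\sum_{i=1}^{n-1}F_i\otimes F_{n-i}\Big\}
\qquad(n\geq1).$$
This filtration is increasing, and $F_1=\Ker\Delta=\Prim L$. As in \cite{Li}, the
coproduct is {\sl connected} if the $F_n$ exhaust $L$, and {\sl (nonassociative)
permutative} if $a_0\otimes a_1\otimes a_2=a_0\otimes a_2\otimes a_1$ for all $a$.

The basic example \cite[3.2]{Li}, valid over any field, is $\RT(B)$ with
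\begin{equation}\label{Delta0}
\Delta_0\big(b\{t_1\cdots t_k\}\big)=
\sum_{i=1}^k b\{t_1\cdots\widehat{t_i}\cdots t_k\}\otimes t_i.
\end{equation}

\subsection{Lemma}\label{extension} {\it
\begin{itemize}
\item[a)] Every map $B\to\RT(B)^{\otimes2}$ extends uniquely to a compatible
coproduct on $\RT(B)$.
\item[b)] A morphism of pre-Lie algebras between bialgebras which commutes with the
coproducts on a generating set commutes with them everywhere.
\item[c)] If $\Delta$ is a compatible coproduct on $\RT(B)$, then $\Delta-\Delta_0$
strictly increases the total number of vertices.
\end{itemize}}

\pf For a pre-Lie algebra $P$, define a product on $P\oplus P^{\otimes2}$ by
$(a,u)\circ(x,v)=(a\circ x,\ a\otimes x+u\circ x)$. The second component of the
associator of $(a,u),(x,v),(y,w)$ is
$$(u\circ x)\circ y-u\circ(x\circ y)+(a\circ x)\otimes y+(a\circ y)\otimes x,$$
so this product is pre-Lie. A coproduct is compatible exactly when
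$a\mapsto(a,\Delta a)$ is a morphism, which proves a). In b), the elements on which
the commutation holds form a subalgebra by (\ref{law}). In c), the map
$\Theta=\Delta-\Delta_0$ satisfies $\Theta(a\circ x)=\Theta(a)\circ x$, and
$\Theta(b)$ has at least two vertices for $b\in B$. The claim follows by induction on
the number of vertices.\fin

\subsection{Lemma}\label{coder} {\it In any bialgebra,
$\Delta D_x=(D_x\otimes Id+Id\otimes D_x)\Delta$.}

\pf Assume $p<\infty$. Induction on $n$ gives
$$\Delta R_x^na=(R_x\otimes Id+Id\otimes R_x)^n\Delta a+
\sum_{k=1}^n\binom nk R_x^{n-k}a\otimes R_x^{k-1}x.$$
For $n=p$ the right hand side is
$(R_x^p\otimes Id+Id\otimes R_x^p)\Delta a+a\otimes x^{[p]}$. Subtract the relation
(\ref{law}) for $a\circ x^{[p]}$.\fin

\subsection{Proposition}\label{grF} {\it In any bialgebra $L$ one has
$F_i\circ F_j\subset F_{i+j}$ and $D_xF_i\subset F_i$ for all $x\in L$. The space
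$\gr_FL=\bigoplus_n F_n/F_{n-1}$ is a graded bialgebra, and it is restricted.}

\pf The two inclusions follow by induction on $i$, from (\ref{law}) and from lemma
\ref{coder} respectively. The product and coproduct therefore pass to $\gr_FL$, and so
does (\ref{law}). If $p<\infty$, $a\in F_i$ and $x\in F_j$, then $D_{\bar x}\bar a$ is
the class of $D_xa\in F_i$ in $F_{i+pj}/F_{i+pj-1}$, which is zero. Since $D_x$ is
additive in $x$, the algebra $\gr_FL$ is restricted.\fin

\section{The main theorem}

\subsection{Main Theorem}\label{main} {\it Let $L$ be a connected bialgebra over any
field. There is a weighted subset $B\subset L$ such that, for every $n$, the reduced
trees on $B$ of weight at most $n$ form a basis of $F_n$.

In particular, a restricted pre-Lie algebra is free restricted if and only if it
admits a compatible connected coproduct. In characteristic zero, a pre-Lie algebra is
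free if and only if it admits such a coproduct.}

\medskip

The proof rests on the next statement, in which the coproduct is assumed to be
neither connected nor permutative.

\subsection{Fundamental Lemma}\label{fund} {\it Let $H$ be a restricted bialgebra and
$B$ a basis of $H/H^2$. The reduced trees on $B$ form a basis of the pre-Lie algebra
$\bigoplus_n H^n/H^{n+1}$.}

\subsection{Corollary}\label{graded} {\it Let $H$ be a graded restricted pre-Lie
algebra admitting a compatible coproduct, and let $B$ be a homogeneous basis of a
complement of $H^2$. The reduced trees on $B$ form a basis of $H$, so $H$ is free
restricted on $B$.}

\pf The subspaces $H^n$ are graded and vanish in degrees less than $n$, so they induce
a finite filtration in each degree. By lemma \ref{fund}, the reduced trees with $n$
vertices give a basis of $H^n/H^{n+1}$.\fin

\subsection{Proof of the main theorem} By proposition \ref{grF}, corollary
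\ref{graded} applies to $\gr_FL$. Lift each of the resulting generators, of degree $n$
say, to an element of $F_n$, and give it weight $n$. Let $B$ be the set of these
lifts. The reduced trees on $B$ of weight $n$ lie in $F_n$ and project to a basis of
$F_n/F_{n-1}$. This proves the first assertion. If $L$ is restricted, it is free
restricted on $B$ by \ref{restricted}.

Conversely, the free restricted algebra on $B$ is $P/I$, where $P=\RT(B)$ and $I$ is
the ideal generated by the elements $D_xa$. The $u\in I$ such that
$\Delta_0u\in I\otimes P+P\otimes I$ form an ideal by (\ref{law}), and include the
$D_xa$ by lemma \ref{coder}. So $\Delta_0$ passes to $P/I$. It is connected there,
since it preserves the grading by the number of vertices.\fin

\subsection{Remark} In characteristic $p$ the theorem also yields a presentation of
$L$. For $b\in B$ and a reduced tree $t$, the element $b\{t^p\}=D_tb$ lies in
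$F_{|b|}$, so it is a combination $f_{t,b}$ of reduced trees of weight at most $|b|$.
The relations $b\{t^p\}=f_{t,b}$ define $L$. Indeed they imply
$b\{t^pA\}=f_{t,b}\{A\}$, which rewrites any nonreduced tree in terms of trees of
smaller weight.

\medskip

In characteristic zero the generators can be chosen canonically, and this classifies
the connected bialgebras. Write $\RT(V)$ for the free pre-Lie algebra on a vector
space $V$. Call a linear map $\delta:V\to\RT(V)^{\otimes 2}$ {\sl admissible} if
$\mu\delta=0$ and $V$ has a weighted basis for which $\delta$ does not increase the
weight.

\subsection{Theorem}\label{zero} {\it In characteristic zero, a connected bialgebra
$L$ is the free pre-Lie algebra on $V=\Ker(\mu\Delta)$. The functor
$L\mapsto(V,\Delta|_V)$ is an equivalence between connected bialgebras and vector
spaces with an admissible map $\delta$. The coproduct is permutative if and only if
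$\delta=0$.}

\pf Identify $L$ with $\RT(B)$ by theorem \ref{main}, and put $E=\mu\Delta$. Then
$E(F_n)\subset F_n\cap L^2$. If the root of a tree $t$ has $k$ branches, then by
(\ref{Delta0}) and lemma \ref{extension} c), $E(t)-kt$ is a combination of trees which
have either more vertices than $t$, or as many vertices and $k-1$ branches at the
root. Trees in $F_n$ have at most $n$ vertices. So $E$ is triangular on $F_n\cap L^2$
with positive integers on the diagonal, hence bijective there.

It follows that $L=V\oplus L^2$, and that $V$ has a basis $(b-r_b)_{b\in B}$ with
$r_b\in F_{|b|}\cap L^2$. The endomorphism of $\RT(B)$ defined by $b\mapsto b-r_b$ is
unipotent on each $F_n$, hence an automorphism. Thus $L=\RT(V)$, and $\Delta|_V$ is
admissible.

Conversely, an admissible $\delta$ extends to a compatible coproduct on $\RT(V)$. This
coproduct does not increase the weight, so it is connected. The space $\Ker E$
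contains $V$, and equals it because both are complements of $\RT(V)^2$. Morphisms of
bialgebras preserve $\Ker E$, so lemma \ref{extension} b) gives the equivalence.

If $\delta=0$, then $\Delta=\Delta_0$ is permutative. If $\Delta$ is permutative, then
$L$ is free on $\Prim L$ by \cite[3.4]{Li}. So $\Prim L\subset V$ is a complement of
$L^2$, whence $V=\Prim L$ and $\delta=0$.\fin

\subsection{Example} The free brace algebra on a set is spanned by the decorated
planar rooted trees $d\langle t_1,\ldots,t_k\rangle$. Its pre-Lie product is
$$d\langle t_1,\ldots,t_k\rangle\circ s=
\sum_{i=0}^k d\langle \ldots,t_i,s,t_{i+1},\ldots\rangle+
\sum_{i=1}^k d\langle \ldots,t_i\circ s,\ldots\rangle.$$
Put $\Delta d=0$ and
$\Delta\,d\langle t_1,\ldots,t_k\rangle=d\langle t_1,\ldots,t_{k-1}\rangle\otimes t_k$.
This coproduct is connected, and not permutative. It is compatible: in
$\Delta(t\circ s)$, the insertion of $s$ as last branch gives $t\otimes s$, and the
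other terms give $\Delta(t)\circ s$. Brace algebras are restricted \cite{Ce}, because
$a\{x_1\cdots x_n\}$ is the symmetrization of the ordered brace, so that $a\{x^p\}$ is
a multiple of $p!$. Hence {\it free brace algebras are free restricted pre-Lie algebras
over every field.} In characteristic zero this is Foissy's theorem \cite{Fo}, and
$\Ker(\mu\Delta)$ is a space of free generators.

\subsection{Remark}\label{unit} Connectedness is needed in theorem \ref{main}. If a
nonzero pre-Lie algebra $L$ has a left unit $e$, then $\Delta a=-a\otimes e$ is
compatible and permutative, whereas $L=L^2$. All unital associative algebras occur in
this way.

\section{Proof of the fundamental lemma \ref{fund}}

\subsection{Proposition}\label{indep} {\it Let $B$ be a linearly independent set of
primitive elements of a bialgebra $H$. The reduced trees on $B$ are linearly
independent in $H$.}

\pf Let $\phi:\RT(B)\to H$ be the natural morphism. By lemma \ref{extension} b),
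$\Delta\phi=(\phi\otimes\phi)\Delta_0$. Let $N_k\subset\RT(B)$ be the span of the
reduced trees with at most $k$ vertices. By hypothesis $\phi$ is injective on $N_1$.
Suppose it is injective on $N_{k-1}$, and let $u\in N_k\cap\Ker\phi$. Since
$\Delta_0u\in N_{k-1}\otimes N_{k-1}$, we get $\Delta_0u=0$.

A tensor of trees $b\{A\}\otimes t$ occurs in the coproduct of only one tree, namely
$b\{At\}$. Its coefficient is the multiplicity of $t$ in $At$, which is nonzero in $K$
when $b\{At\}$ is reduced. Hence $u\in N_1$, and $u=0$.\fin

\subsection{End of the proof} Put $G_1=H\otimes H$ and
$G_n=\sum_{i=1}^{n-1}H^i\otimes H^{n-i}$ for $n\geq2$, so that $G_1=G_2$. We claim that
$\Delta H^n\subset G_n$. This is clear for $n=1$. If $a\in H^i$ and $x\in H^j$, then
$a\otimes x\in G_{i+j}$, and by induction
$\Delta(a)\circ x\in G_i\circ H^j\subset G_{i+j}$. The claim follows from (\ref{law}).

Write $\bar H_n=H^n/H^{n+1}$ and $\bar H=\bigoplus_n\bar H_n$. Since
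$G_n/G_{n+1}=\bigoplus_{i+j=n}\bar H_i\otimes\bar H_j$, the coproduct induces a
degree-preserving compatible coproduct on $\bar H$. It vanishes on $\bar H_1$, as
$G_1=G_2$. By proposition \ref{indep}, the reduced trees on $B$ are linearly
independent in $\bar H$. On the other hand $\bar H$ is generated by $\bar H_1$, and it
is restricted because $H$ is. So the reduced trees span $\bar H$.\fin

\section{Permutative coproducts in characteristic $p$}

In this section $p<\infty$.

\subsection{Definition}\label{root} Let $(C,\Delta)$ be a connected permutative
coalgebra. A {\sl root product} on $C$ is a bilinear product such that
\begin{equation}\label{rootlaw}
\Delta(a\cdot x)=a\otimes x+(a'\cdot x)\otimes a'',\qquad
(a\cdot x)\cdot y=(a\cdot y)\cdot x.
\end{equation}
The model is grafting at the root in $\RT(B)$. Bialgebras with a permutative product
and coproduct are studied in characteristic zero in \cite{BD}.

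Given a basis $I$ of $C$, write $\Delta a=\sum_{t\in I}\partial_ta\otimes t$ and
$m_xa=a\cdot x$. Then the permutative identity for $\Delta$ and the relations
(\ref{rootlaw}) are equivalent to the Weyl relations
\begin{equation}\label{weyl}
[\partial_s,\partial_t]=0,\qquad[\partial_s,m_t]=\delta_{st},\qquad[m_s,m_t]=0.
\end{equation}

\subsection{Proposition}\label{change} {\it On a connected permutative coalgebra, the
formula
\begin{equation}\label{twoproducts}
a\circ x=a\cdot x+a'\cdot(a''\circ x)
\end{equation}
defines a bijection between root products and pre-Lie products satisfying
(\ref{law}).}

\pf If $a\in F_n$, then $\Delta a\in F_{n-1}\otimes F_{n-1}$. So by induction on $n$,
each of the two bilinear products in (\ref{twoproducts}) can be chosen arbitrarily and
determines the other. Put
\begin{align*}
P(a,x)&=\Delta(a\circ x)-a\otimes x-\Delta(a)\circ x,\\
Q(a,x)&=\Delta(a\cdot x)-a\otimes x-(a'\cdot x)\otimes a''.
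\end{align*}
From (\ref{twoproducts}) we get
\begin{align*}
\Delta(a\circ x)={}&Q(a,x)+a\otimes x+(a'\cdot x)\otimes a''\\
&+Q(a',a''\circ x)+a'\otimes(a''\circ x)+(a_0\cdot(a_2\circ x))\otimes a_1,\\
(a'\circ x)\otimes a''={}&(a'\cdot x)\otimes a''+(a_0\cdot(a_1\circ x))\otimes a_2.
\end{align*}
As $\Delta$ is permutative, $P(a,x)=Q(a,x)+Q(a',a''\circ x)$. By induction on $n$, we
have $P=0$ if and only if $Q=0$.

Assume this holds, and write $(a,x,y)=(a\circ x)\circ y-a\circ(x\circ y)$. Using
(\ref{twoproducts}) and (\ref{law}),
\begin{align*}
(a,x,y)={}&(a\circ x)\cdot y+(a'\circ x)\cdot(a''\circ y)+a'\cdot(a'',x,y)\\
={}&(a\cdot x)\cdot y+(a'\cdot(a''\circ x))\cdot y+(a'\cdot x)\cdot(a''\circ y)\\
&+(a_0\cdot(a_1\circ x))\cdot(a_2\circ y)+a'\cdot(a'',x,y).
\end{align*}
Let $M(a,x,y)=(a,x,y)-(a,y,x)$ and $N(a,x,y)=(a\cdot x)\cdot y-(a\cdot y)\cdot x$.
Antisymmetrizing, and using the permutative identity again, we obtain
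\begin{multline*}
M(a,x,y)-a'\cdot M(a'',x,y)=N(a,x,y)+N(a',a''\circ x,y)\\
+N(a',x,a''\circ y)+N(a_0,a_1\circ x,a_2\circ y).
\end{multline*}
By induction on $n$, we have $M=0$ if and only if $N=0$.\fin

\subsection{Definition}\label{datum} Let $B$ be a weighted set, $W$ the vector space
with basis $B$, and $W_n$ the span of the elements of weight at most $n$. Let $\T$ be
the set of reduced trees on $B$. A {\sl datum} on $W$ is a family of pairwise commuting
linear operators $X_t,Y_t$ $(t\in\T)$ such that
$$X_tW_n\subset W_n,\qquad Y_tW_n\subset W_{n-p|t|},$$
and each $w\in W$ is killed by all but finitely many $Y_t$.

Take variables $z_t$ $(t\in\T)$, let $z_t^p$ act on $W$ by $X_t$, and put
$$L(W,X,Y)=W\otimes_{K[z_t^p\,:\,t\in\T]}K[z_t:t\in\T].$$
Call a finitely supported family of integers $\alpha=(\alpha_t)$ {\sl reduced} if
$0\leq\alpha_t<p$ for all $t$. The elements $b\otimes z^\alpha$, with $b\in B$ and
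$\alpha$ reduced, form a basis of $L(W,X,Y)$. We identify $b\otimes z^\alpha$ with the
tree having root $b$ and $\alpha_t$ branches equal to $t$, so that this basis is $\T$
itself. For $t\in\T$, define
$$a\cdot t=az_t,\qquad \partial_t=\frac{\partial}{\partial z_t}+z_t^{p-1}Y_t,\qquad
\Delta a=\sum_{t\in\T}\partial_ta\otimes t.$$
Finally, define the product $\circ$ by (\ref{twoproducts}).

\subsection{Theorem}\label{class} {\it For every datum, $L(W,X,Y)$ is a bialgebra with
a connected permutative coproduct. Every bialgebra with a connected permutative
coproduct is isomorphic to one of this form.}

\medskip

For the second assertion we correct the operators $\partial_t$ so that their $p$-th
powers vanish, and then apply Cartier descent \cite[5.1]{Ka}. The correction is a local
form of the Cartier transform of Ogus and Vologodsky \cite{OV}. We give the argument in
full, since we need to control the filtration and the dependence on the basis.

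A basis $I$ of a connected coalgebra is {\sl adapted} if it contains a basis of each
$F_n$. We then write $|t|$ for the least $n$ such that $t\in F_n$, and put
$|\alpha|=\sum\alpha_t|t|$ and $m^\alpha=\prod m_t^{\alpha_t}$.

\subsection{Lemma}\label{cartier} {\it Let $C$ be a connected permutative coalgebra
with a root product and an adapted basis $I$. Put
$$X_t=m_t^p,\quad Y_t=-\sum_{k\geq0}X_t^{p^k-1}\partial_t^{p^{k+1}},\quad
\bd_t=\partial_t-m_t^{p-1}Y_t,\quad W=\bigcap_{t\in I}\Ker\bd_t.$$
\begin{itemize}
\item[a)] The $X_t,Y_t$ commute with all $m_s,\partial_s$ and with each other. One has
$X_tF_n\subset F_n$ and $Y_tF_n\subset F_{n-p|t|}$, and each element of $C$ is killed
by all but finitely many $Y_t$.
\item[b)] For reduced $\alpha$ the map $m^\alpha$ is injective on $W$, and
$$F_n=\bigoplus_{\alpha\ \mathrm{reduced}}m^\alpha\,(W\cap F_{n-|\alpha|}).$$
\item[c)] The space $W\cap F_n$ depends only on the $t\in I$ with $|t|<n$.
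\end{itemize}}

\pf a) The basis being adapted, $\partial_tF_n\subset F_{n-|t|}$. In particular the
series defining $Y_t$ is finite on each element. From (\ref{rootlaw}) we get
$$\Delta(m_t^ka)=m_t^ka'\otimes a''+k\,m_t^{k-1}a\otimes t.$$
Taking $k=1$ and $k=p$, induction on $n$ gives $m_tF_n\subset F_{n+|t|}$ and
$X_tF_n\subset F_n$. Hence $Y_tF_n\subset F_{n-p|t|}$ and
$\bd_tF_n\subset F_{n-|t|}$. The commutation holds because $m_t^p$ and $\partial_t^p$
are central by (\ref{weyl}). Lastly, a given $a$ has $\partial_ta=0$ for all but
finitely many $t$, and then $Y_ta=\bd_ta=0$.

\smallskip

b) By a), the $\bd_t$ and $m_t$ satisfy (\ref{weyl}). The definition of $Y_t$ gives
$X_t^{p-1}Y_t^p=Y_t+\partial_t^p$, so by (\ref{jac}),
$$\bd_t^{\,p}=\partial_t^p-X_t^{p-1}Y_t^p-(p-1)!\,Y_t=0.$$
The operators $\theta_t=m_t\bd_t$ commute, preserve each $F_n$, and satisfy
$$\theta_t(\theta_t-1)\cdots(\theta_t-p+1)=m_t^p\bd_t^{\,p}=0.$$
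Each element is killed by all but finitely many of them. So $C$ is the direct sum, over
reduced $\alpha$, of the joint eigenspaces $C_\alpha$ on which $\theta_t=\alpha_t$, and
$F_n=\bigoplus(F_n\cap C_\alpha)$.

The operator $m_t$ raises $\alpha_t$ by one modulo $p$, and $\bd_t$ lowers it by one.
If $\alpha_t<p-1$, then $m_t$ is a bijection from $C_\alpha$ to the next eigenspace,
with inverse $\bd_t/(\alpha_t+1)$. Thus $m^\alpha$ maps $C_0\cap F_{n-|\alpha|}$
bijectively onto $C_\alpha\cap F_n$. Clearly $W\subset C_0$. If $w\in C_0$, then
$\bd_tw$ lies in an eigenspace with $\alpha_t=p-1$, on which $\bd_t^{\,p-1}$ is
injective. As $\bd_t^{\,p}w=0$, we get $\bd_tw=0$. So $C_0=W$.

\smallskip

c) If $|t|\geq n$, then $\bd_t$ vanishes on $F_n$. If $|t|<n$, the restriction of
$\partial_t$ to $F_n$ is determined by the chosen basis of $F_{n-1}$, because
$\Delta F_n\subset F_{n-1}\otimes F_{n-1}$. The same then holds for $\bd_t$.\fin

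\subsection{Proof of theorem \ref{class}} In $L(W,X,Y)$, the sum defining $\Delta$ is
finite and the relations (\ref{weyl}) hold with $m_t=z_t$. Since $X_t$ does not increase
the weight, multiplication by $z_t$ increases it by at most $|t|$. So $\partial_t$
lowers it by at least $|t|$, and by induction the trees of weight $n$ lie in $F_n$.
Hence $\Delta$ is connected and permutative, and proposition \ref{change} gives the
first assertion.

Conversely, let $L$ be a bialgebra with a connected permutative coproduct, and give it
the root product of proposition \ref{change}. We construct together an adapted basis
$I$ of $L$ and a weighted basis $B$ of the corresponding space $W$, in such a way that
for every $n$:
\begin{itemize}
\item the $b\in B$ with $|b|\leq n$ form a basis of $W\cap F_n$;
\item the elements of $I$ of weight $n$ are the $m^\alpha b$ with $\alpha$ reduced and
$|\alpha|+|b|=n$.
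\end{itemize}
Suppose this is done in weights less than $n$. By lemma \ref{cartier} c), the space
$W\cap F_n$ is already determined. Complete the part of $B$ already chosen to a basis of
it, and give the new elements weight $n$. The elements $m^\alpha b$ with
$|\alpha|+|b|\leq n$ involve only those $t$ with $|t|<n$. They form a basis of $F_n$ by
lemma \ref{cartier} b), applied to any adapted basis extending the chosen basis of
$F_{n-1}$. This completes the induction.

The second property identifies $I$ with the set $\T$ of reduced trees on $B$, weights
included. By lemma \ref{cartier} a), the $X_t,Y_t$ restrict to a datum on $W$. The map
$$L(W,X,Y)\to L,\qquad w\otimes z^\alpha\mapsto m^\alpha w,$$
sends the basis $\T$ to the basis $I$. It transforms $z_t$ into $m_t$ and
$\partial/\partial z_t$ into $\bd_t$, and it commutes with $Y_t$. It therefore preserves
$\Delta$ and the root product, hence also the pre-Lie product.\fin

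\subsection{Remark}\label{fail} No nonzero connected bialgebra of characteristic $p$ is
the free pre-Lie algebra on its primitive elements. Otherwise, for a primitive $v\neq0$,
the tree $v\{v^p\}=D_vv$ would be a nonzero element of $L^2$, and primitive by lemma
\ref{coder}.

Nor is there any other rigidity over $\Prim L$. Take $B=\{v\}$ with $|v|=1$, let $Y=0$,
and let the $X_t=\lambda_t$ be arbitrary scalars. Then $\Prim L=Kv$. An isomorphism onto
the bialgebra defined by scalars $\lambda'_t$ preserves the root product and sends $v$ to
some $cv$ with $c\neq0$. So it sends each $t$ to $c^{|t|}t$, and
$\lambda_t=c^{p|t|}\lambda'_t$. Even over $\mathbb F_p$, there are thus uncountably many
nonisomorphic connected permutative bialgebras with a one-dimensional space of
primitives.

\section{Free pre-Lie algebras}

\subsection{Theorem}\label{free} {\it Let $L$ be a graded pre-Lie algebra over any field.
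The following are equivalent:
\begin{itemize}
\item[a)] $L$ is a free pre-Lie algebra;
\item[b)] $L$ admits a compatible coproduct and is a free $Z(L)$-module;
\item[c)] $L$ admits a compatible coproduct and is a flat $Z(L)$-module.
\end{itemize}}

\medskip

In characteristic zero this follows from corollary \ref{graded}, so assume $p<\infty$.
For $P=\RT(B)$, the algebra $Z(P)$ is the polynomial algebra on the $t^p$, where $t$ runs
over all trees. Let $J$ be its augmentation ideal. We let $t^p$ act on $P\otimes P$ by
$D_t\otimes Id+Id\otimes D_t$.

\subsection{Lemma}\label{prim} {\it The $Z(P)$-module $P$ is free. For any compatible
coproduct $\Delta$ on $P$, one has $P^2\cap\Ker\Delta\subset JP$.}

\pf Let $\E$ be the set of trees whose root does not carry $p$ equal branches. Every tree
is uniquely of the form $b\{UA\}$, where $b\{A\}\in\E$ and $U$ is a monomial of $Z(P)$.
By (\ref{Dform}), the action of $U$ on $b\{A\}$ gives $b\{UA\}$ plus trees with fewer
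branches at the root. So $\E$ is a basis of $P$ over $Z(P)$. The same argument, applied
to the first factor, shows that the $e\otimes t$, with $e\in\E$ and $t$ any tree, form a
basis of $P\otimes P$ over $Z(P)$.

Let $r\in P^2\cap\Ker\Delta$. Since $JP\subset P^2$, we can write $r=u+j$, where
$j\in JP$ and $u$ is a combination of trees in $\E\setminus B$. By lemma \ref{coder},
$\Delta u=-\Delta j\in J(P\otimes P)$. Suppose $u\neq0$, and let $u_k$ be its nonzero
component with the fewest vertices. The space $J(P\otimes P)$ is graded by the number of
vertices, so $\Delta_0u_k\in J(P\otimes P)$ by lemma \ref{extension} c). But
$\Delta_0u_k$ is a $K$-linear combination of the basis elements $e\otimes t$, and it is
nonzero by the coefficient computation in the proof of proposition \ref{indep}. This is
a contradiction, so $r\in JP$.\fin

\subsection{Proof of theorem \ref{free}} The coproduct $\Delta_0$ and lemma \ref{prim}
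show that a) implies b), and b) implies c).

Assume c). The degree-preserving component of $\Delta$ still satisfies (\ref{law}), so we
may assume that $\Delta$ preserves the degree. Let $B$ be a homogeneous basis of a
complement of $L^2$. The morphism $\phi:P=\RT(B)\to L$ is surjective, and its kernel lies
in $P^2$. Lift each $\Delta\phi(b)$ to a homogeneous element of $P\otimes P$. By lemma
\ref{extension}, this gives a degree-preserving compatible coproduct on $P$ with which
$\phi$ commutes.

Suppose that $r$ is a nonzero homogeneous element of $\Ker\phi$ of least degree $n$. As
$\phi$ is injective in degrees less than $n$, we have $\Delta r=0$. By lemma \ref{prim},
$$r=\sum_{i=1}^kD_{t_i}u_i,$$
where the $t_i$ are distinct trees and $u_i$ is homogeneous of degree $n-p\deg t_i>0$.
The elements $x_i=\phi(t_i)$ are linearly independent, since $\deg t_i<n$. So
$x_1^p,\ldots,x_k^p$ are among the variables of the polynomial algebra $Z(L)$. By
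flatness, the first Koszul homology of $L$ with respect to this sequence vanishes.
Applying this to $\sum D_{x_i}\phi(u_i)=0$, we find an alternating matrix $(v_{ij})$ of
elements of $L$ with
$$\phi(u_i)=\sum_jD_{x_j}v_{ij}.$$
We may take $v_{ij}$ homogeneous of degree $n-p\deg t_i-p\deg t_j$, and lift $(v_{ij})$
to an alternating matrix $(u_{ij})$ over $P$ with the same degrees. Injectivity in
degrees less than $n$ gives $u_i=\sum_jD_{t_j}u_{ij}$. Since the $D_{t_i}$ commute,
$r=\sum_{i,j}D_{t_i}D_{t_j}u_{ij}=0$, a contradiction. Hence $\phi$ is an
isomorphism.\fin

\begin{thebibliography}{99}

\bibitem{BD} E. Burgunder and B. Delcroix-Oger, {\it Confluence laws and Hopf--Borel type
theorem for operads}, arXiv:1701.01323.

\bibitem{Ce} A. Cesaro, {\it On PreLie algebras with divided symmetries},
arXiv:1509.05599.

\bibitem{CL} F. Chapoton and M. Livernet, {\it Pre-Lie algebras and the rooted trees
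operad}, Internat. Math. Res. Notices (2001), no. 8, 395--408.

\bibitem{Do} I. Dokas, {\it Pre-Lie algebras in positive characteristic},
arXiv:1011.4217.

\bibitem{Dz} A. Dzhumadil'daev, {\it Jacobson formula for right-symmetric algebras in
characteristic $p$}, Comm. Algebra 29 (2001).

\bibitem{DL} A. Dzhumadil'daev and C. L\"ofwall, {\it Trees, free right-symmetric
algebras, free Novikov algebras and identities}, Homology Homotopy Appl. 4 (2002),
165--190.

\bibitem{Fo} L. Foissy, {\it Free brace algebras are free pre-Lie algebras},
arXiv:0809.2866.

\bibitem{Fr} B. Fresse, {\it Cogroups in algebras over an operad are free algebras},
Comment. Math. Helv. 73 (1998), 637--676.

\bibitem{Ja} N. Jacobson, {\it Lie algebras}, Interscience, 1962.

\bibitem{Ka} N. Katz, {\it Nilpotent connections and the monodromy theorem: applications
of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970), 175--232.

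\bibitem{Li} M. Livernet, {\it A rigidity theorem for pre-Lie algebras}, J. Pure Appl.
Algebra 207 (2006), 1--18.

\bibitem{LMW} M. Livernet, B. Mesablishvili and R. Wisbauer, {\it Generalised bialgebras
and entwined monads and comonads}, J. Pure Appl. Algebra 219 (2015), 3263--3278.

\bibitem{Lo1} J.-L. Loday, {\it Generalized bialgebras and triples of operads},
Ast\'erisque 320 (2008).

\bibitem{Lo2} J.-L. Loday, {\it Some problems in operad theory}, arXiv:1109.3290.

\bibitem{MM} J. Milnor and J. Moore, {\it On the structure of Hopf algebras}, Ann. of
Math. 81 (1965), 211--264.

\bibitem{OV} A. Ogus and V. Vologodsky, {\it Nonabelian Hodge theory in characteristic
$p$}, Publ. Math. IH\'ES 106 (2007), 1--138.

\bibitem{Ou} J.-M. Oudom, {\it Th\'eor\`eme de Leray dans la cat\'egorie des alg\`ebres
sur une op\'erade}, C. R. Acad. Sci. Paris S\'er. I 329 (1999).

\bibitem{OG} J.-M. Oudom and D. Guin, {\it On the Lie enveloping algebra of a pre-Lie
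algebra}, arXiv:math/0404457.

\end{thebibliography}

\end{document}
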